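\documentclass[12pt]{amsart}
\usepackage[height=8.85in,width=6.45in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,times}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\def\TV{\mathrm{TV}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\tr{\mathop{\mathrm{tr}}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}

\title[Turaev-Viro invariants from generic states]{Turaev-Viro invariants and the entanglement of\\ generic states in a string-net phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The expectation value of a permutation of replicas in a gapped two-dimensional ground state is conjectured to equal, up to local factors, the partition function of a topological field theory on a three-manifold.
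This is known for the exactly solvable Levin-Wen states.
It can fail after a finite-depth circuit is applied, and such failures are believed to require fine-tuning.
We prove this belief for periodic circuits.
Namely, for every unitary fusion category and every periodic circuit layout, of any depth, the conjectured formula holds for almost every choice of gates, for all closed oriented three-manifolds at once, with exponentially small error.
In particular, spurious contributions to the topological R\'enyi entropies of integer order at least two occur only on a set of gates of measure zero.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Kitaev and Preskill \cite{KP} and Levin and Wen \cite{LW2} discovered that a combination of entanglement entropies of a gapped two-dimensional ground state measures the partition function on $S^3$ of its low-energy topological field theory.
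Their proposal has been extended to lens spaces by Sheffer, Stern and Berg \cite{SSB}, and to all closed oriented manifolds by Del Zotto, Gadde and Putrov \cite{DGP1,DGP2}, in the following form.

Let $\Gamma$ be a finite bipartite graph whose edges have colours $0,1,2,3$, with one edge of each colour at each vertex.
Given a vector $\psi\in H_0\otimes H_1\otimes H_2\otimes H_3$, put $\psi$ at each black vertex and $\bar\psi$ at each white vertex, and contract the $H_\alpha$ indices along the edges of colour $\alpha$.
The resulting number $\cZ(\Gamma;\psi)$ is called a multi-invariant.
It does not change when an isometry is applied to one of the $H_\alpha$.

The same graph tells us how to glue tetrahedra, one for each vertex, into a space $M_\Gamma$.
Let $R_k(\Gamma)$ be the list of the connected components of all the subgraphs obtained by keeping $k$ of the four colours.
These components are called residues, and are considered up to isomorphisms preserving the colours of edges and vertices.
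The cycles in $R_2(\Gamma)$ correspond to the edges of $M_\Gamma$, and the graphs in $R_3(\Gamma)$ encode the links of its vertices.
When all these links are spheres, $M_\Gamma$ is a closed oriented three-manifold and $\Gamma$ is called a gem.
Every closed oriented three-manifold comes from a gem \cite{FGG}.

Now divide space into four large regions, arranged like the faces of a tetrahedron, and let $\psi$ be a gapped ground state.
The conjecture, named effective layer decomposition in \cite{DGP2}, is that $\cZ(\Gamma;\psi)$ is generically asymptotic to the partition function on $M_\Gamma$ times one non-universal factor for each residue.
It was verified for the Levin-Wen string-net states \cite{LW1} in \cite{DGP1,DGP2}.
It does not follow for other states in the same phase, since a finite-depth unitary circuit can change the constant term of an entropy \cite{ZH,WDC}.
These spurious contributions are expected to be absent for a generic state in the phase \cite{ZH,SSB}.

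In this paper we prove the conjectured formula for generic periodic finite-depth circuits applied to a Levin-Wen state.\footnote{%
Spurious contributions have also been approached in other ways.
Their sign is controlled in \cite{KLLRS}, their mechanism is studied in \cite{KB}, the stabilizer case is treated in \cite{Han}, and circuit-invariant replacements for the entropy are defined in \cite{KLLRS,KKR}.
See also \cite{GL} on the modular commutator and \cite{Liang} on a probe with four replicas.}
The gates need not be close to the identity, and there is no restriction on the depth.
Let us fix the setting.

Let $\cC$ be a unitary fusion category, $d_x$ the dimensions of its simple objects, and $D^2=\sum_x d_x^2$.
We write $\TV$ for its Turaev-Viro invariant \cite{TV,BW}, so that $\TV(S^3)=D^{-2}$.
Take a $\bZ^2$-periodic edge-to-edge tiling of the plane by convex polygons.
The sites are the faces of the tiling, i.e.~the vertices of the dual string-net graph.
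Each site carries a finite-dimensional Hilbert space, chosen periodically, which contains the space used in the Levin-Wen model. Ancillas are therefore allowed.

A circuit layout is a finite sequence of layers, each a $\bZ^2$-invariant family of disjoint finite sets of sites.
A periodic circuit with this layout is given by one unitary gate for each orbit of such sets.
These circuits are thus parametrized by a finite product $\cU$ of unitary groups, and $1\in\cU$ is the trivial circuit.

To specify the regions, divide $S^2=\bR^2\cup\{\infty\}$ into four polygonal discs arranged like the faces of a tetrahedron, with $\infty$ in the interior of one of them.
Their boundaries consist of straight \emph{sides} joining \emph{nodes} in $\bZ^2$, and two or three sides meet at each node.
For a large integer $L$, dilate this picture by $L$ and replace each side $[Lp,Lq]$ by an edge path of the tiling at bounded distance from it, so that the paths again bound four discs arranged in the same way.
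We require that the picture near each node is independent of $L$ up to translation, and that away from the nodes the path follows a translate of a fixed path with period $q-p$.
The sides may have any rational slopes.

Complete a large portion of the tiling to a cell decomposition of the sphere, take its Levin-Wen state, and apply the circuit $u\in\cU$ in that portion.
We denote the resulting four-party unit vector by $\psi_L(u)$.
Its multi-invariants will be seen not to depend on the completion.
Our result is as follows.

\begin{theorem}\label{main}
For each connected three-coloured bipartite graph $Q$ encoding a sphere there are an open subset $\cU_Q\subset\cU$ of full Haar measure and a function $z_Q:\cU_Q\to\bC\setminus\{0\}$, and for each two-coloured cycle $C$ there is a function $\Lambda_C:\cU\to\bR_{>0}$, with the following property.
If $\Gamma$ is a gem and $u\in\cU_Q$ for all $Q\in R_3(\Gamma)$, then
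$$
\cZ(\Gamma;\psi_L(u))=\Bigl(\TV(M_\Gamma)+O(e^{-\kappa L})\Bigr)
\prod_{C\in R_2(\Gamma)}\Lambda_C(u)^L\prod_{Q\in R_3(\Gamma)}z_Q(u)
$$
as $L\to\infty$, for some $\kappa=\kappa(\Gamma,u)>0$.
Moreover, a real-analytic path $\bR\to\cU$ passing through $1$ lies in $\cU_Q$ except at a discrete set of times.
\end{theorem}

There are countably many $Q$, so for almost every $u$ the formula holds for all gems simultaneously.

Section~\ref{sec:proof} contains the proof.
Its main point is that the leading eigenvalue of a replica transfer matrix cannot be overtaken by another eigenvalue as the gates vary.
Section~\ref{sec:background} derives the consequences for topological signals and R\'enyi entropies, compares them with earlier work, and states which parts of the conjecture are not covered.

\section{Proof of the main theorem}
\label{sec:proof}

We first recall the Turaev-Viro state sum on polytope decompositions, following \cite{BK,Kir}.
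Label the oriented edges by simple objects.
To a face $F$ with boundary labels $x_1,\dots,x_k$ attach the space $\Hom(\mathbf 1,x_1\otimes\dots\otimes x_k)$, with inner product $f^\dagger f'$, and let $H_F$ be the sum of these spaces over all labels.
Each three-cell gives a tensor, by evaluating in $\cC$ the graph dual to its boundary.
For a compact oriented three-manifold $N$, contract these tensors along the interior faces and sum over the labels, with the following weights:
\begin{equation}
\begin{array}{c|cc}
 & \text{edge labelled $x$} & \text{vertex}\\ \hline
\text{interior} & d_x & D^{-2}\\
\text{boundary} & d_x^{1/2} & D^{-1}
\end{array}.
\label{weights}
\end{equation}
The result is a vector $\TV(N)\in\bigotimes_{F\subset\partial N}H_F$, which does not depend on the decomposition of the interior.
These vectors form a topological field theory whose state space on $S^2$ is one-dimensional \cite{BK}.
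Consequently, if a component $\Sigma$ of $\partial N$ is a sphere, then
\begin{equation}
\TV(N)=D^2\,\TV(N\cup_\Sigma B^3)\otimes\TV(B_\Sigma),
\label{cap}
\end{equation}
where $B_\Sigma$ is a ball with boundary $\Sigma$.
By unitarity, reversing the orientation conjugates these vectors.

The Levin-Wen state of a cell decomposition $\Delta$ of the sphere is the unit vector $\psi(\Delta)=D\cdot\TV(B_\Delta)$, see \cite{Kir}.
We need two standard ways of simplifying it; compare \cite{FHHW,DGP1}.

\begin{lemma}\label{moves}
{\upshape(i)} Let $\Delta'$ be obtained from $\Delta$ by merging the faces in a closed disc into one face.
Then $\psi(\Delta)$ is the image of $\psi(\Delta')$ under an isometry from the space of the new face to the tensor product of the spaces of the old ones. The isometry depends only on the disc.

{\upshape(ii)} Let two faces $F,F'$ of $\Delta$ share a path of $k$ edges, and let $\Delta'$ be obtained by replacing the path by one edge.
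Decompose $\psi(\Delta')=\bigoplus_z\psi_z$ according to the label $z$ of that edge.
Up to unitaries on $H_F$ and on $H_{F'}$, we have $\psi(\Delta)=\bigoplus_z\psi_z\otimes\chi_z$, where $\chi_z$ is shared between $F$ and $F'$ and has squared Schmidt coefficients
$$
\frac{d_{x_1}\cdots d_{x_k}}{d_z\,D^{2(k-1)}}\qquad\text{with multiplicity }\dim\Hom(z,x_1\otimes\dots\otimes x_k).
$$
\end{lemma}
\begin{proof}
(i) Evaluating the part of the dual graph inside the disc, with the weights of its interior edges and vertices, gives a linear map $J$ taking $\psi(\Delta')$ to $\psi(\Delta)$.
Up to the weights on the rim, $J^\dagger J$ is the state sum of a ball with two boundary faces, divided into two cells by the disc.
Removing the disc does not change the state sum, so $J^\dagger J=1$.

(ii) In both faces, decompose $x_1\otimes\dots\otimes x_k$ into simple objects $z$ by isometries with orthogonal ranges.
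The evaluation vanishes unless the two faces use the same isometry, in which case it is the evaluation for $\Delta'$.
The displayed number is the square of the ratio of the weights \eqref{weights}.
\end{proof}

For $n\ge1$, let $t_{n,k}(z)>0$ be the sum of the $n$-th powers of the squared Schmidt coefficients of $\chi_z$.
It is $d_z^{-n}D^{-2n(k-1)}$ times the coefficient of $z$ in $(\sum_x d_x^n\,x)^k$, computed in the fusion ring.
Multiplication by $\sum_xd_x^n\,x$ is a matrix with positive entries, and $(d_z)$ is both a left and a right eigenvector.
The Perron-Frobenius theorem gives
\begin{equation}
\lim_{k\to\infty}\mu_n^{-k}\,t_{n,k}(z)=D^{2n-2}d_z^{1-n},
\qquad \mu_n:=D^{-2n}\sum_xd_x^{n+1}.
\label{PF}
\end{equation}

We next reduce $\psi_L(u)$ to a one-dimensional network along the interfaces, as is done in \cite{ZH,KB} for the trivial phase.
Retain the smallest set of gates which contains every gate meeting two regions and, with any gate, all earlier gates overlapping it.
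The other gates can be moved to the end of the circuit.
Each of them acts within one region, so they can be discarded.

The retained gates lie within a bounded distance of the interfaces.
In each region choose a simple closed edge path running along the boundary, at a larger but still bounded distance.
We take it to be periodic along each side and independent of $L$ near each node.
It bounds a disc inside the region which no retained gate touches.
By Lemma~\ref{moves}(i), used twice, we may replace this disc by the cone over its boundary without changing any multi-invariant.
This also removes the dependence on the completion of the tiling.
We call the complement of the four cones the \emph{band}.

Along a side $s$ separating the regions $\alpha$ and $\beta$, the dual graph is now a periodic strip of bounded width, the triangles of the cones included.
Cut it transversally into \emph{blocks}, one for each period.
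There remain $L-L_0$ blocks on each side and a piece independent of $L$ around each node, for a constant $L_0$.
We let each node piece contain several full periods of the adjacent strips, so that inserting any number of blocks, even zero, gives a cell decomposition of the sphere with a circuit on it.

Let $X$ be the sum of the simple objects, and let $Y$ be the tensor product of one copy of $X$ or $X^*$ for each strand crossing a cut.
A block evaluates to an element of $\End_\cC(Y)$.
Expand each gate in tensor products of single-site matrix units, attach the array of coefficients to one block or node piece which the gate meets, and pass the indices to the other sites through an auxiliary bond.
We do this periodically.
A block is then described by a tensor
$$
A_s(u)\in E_s\otimes H_s^\alpha\otimes H_s^\beta,\qquad E_s=\End_\cC(Y)\otimes\End(\bC^{b}),
$$
which is polynomial in the entries of the gates.
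Here $b$ is the dimension of the auxiliary bond, and $H_s^\alpha$, $H_s^\beta$ are the Hilbert spaces of the two halves of the block.
Concatenation of blocks is multiplication in the semisimple algebra $E_s$.

Place copies of $A_s(u)$ and of its conjugate alternately on an $\alpha\beta$-coloured cycle of length $2n$, and contract their Hilbert space indices.
This defines the transfer element
$$
T_{s,n}(u)\in(E_s\otimes\bar E_s)^{\otimes n}.
$$
We drop the subscripts when no confusion is possible.
For a word $w=u_1\cdots u_m$ with letters in $\cU$, put $T(w)=T(u_1)\cdots T(u_m)$ and $|w|=m$.
It describes $m$ blocks, the $i$-th of which takes its gates from $u_i$.
Let $W_{s,n}$ be the algebra spanned by all $T(w)$, the empty word included.
We use two kinds of functionals on these algebras.
\begin{itemize}
\item A \emph{slot} of a gem $\Gamma$ is a pair $(s,C)$, where $s$ is a side and $C\in R_2(\Gamma)$ has the colours of the two regions adjacent to $s$. Write $2n$ for the length of $C$.
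Contracting the node pieces, with gates $u$, gives a multilinear functional $\Phi_{\Gamma,u}$ with one argument in $W_{s,n}$ for each slot, such that
\begin{equation}
\cZ(\Gamma;\psi_L(u))=\Phi_{\Gamma,u}\bigl((T_{s,n}(u)^{L-L_0})\bigr).
\label{Phi}
\end{equation}
If arbitrary words are put in the slots, the value is still a contraction of Levin-Wen states with circuits applied.
Indeed, each vertex of $\Gamma$ lies on one cycle for each side, and so receives a definite sphere and circuit. Two vertices joined by an edge of colour $\alpha$ receive the same cell decomposition of the region $\alpha$.
\item Closing a strip into a ring gives a sphere divided into two regions, with the cone points as poles.
The corresponding functional $\tau$ on $W_{s,n}$ is $D^{-2n}$ times the tensor product of the categorical traces and the matrix traces.
It is a combination of the irreducible characters of $(E_s\otimes\bar E_s)^{\otimes n}$ with strictly positive coefficients.
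If $|w|$ is at least a suitable constant $m_0$, the ring carries a bipartite unit vector $\Psi_w$, and its reduced density matrix $\rho_w$ satisfies
\begin{equation}
\tau(T(w))=\tr\rho_w^n=\|\Psi_w\|_{2n}^{2n}.
\label{ring}
\end{equation}
The last expression is the Schatten norm of $\Psi_w$ regarded as a matrix.
\end{itemize}

Let $\cA=\cA_{s,n}$ be the quotient of $W_{s,n}$ by the largest two-sided ideal annihilated by $\tau$ and by every $\Phi_{\Gamma,u}$, in every slot of type $(s,n)$ and for all values of the other arguments.
All the functionals descend to these finite-dimensional algebras.
An element $x\in\cA$ is determined by their values on the products $T(w)\,x\,T(w')$, with words in the other slots.
Put $\nu=\mu_n^{\ell}$, where $\ell$ is the number of interface edges in one period of $s$.

\begin{lemma}\label{cut}
{\upshape(i)} The limit $e=e_{s,n}=\lim_{m\to\infty}\nu^{-m}T(1)^m$ exists in $\cA$. It is an idempotent, and $\tau(e)=D^{2n-2}$.

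{\upshape(ii)} We have $e\cA e=\bC e$.

{\upshape(iii)} Fix $u$ and elements $a_{s,n},b_{s,n}\in\cA_{s,n}$. There are numbers $y_Q$ such that for every gem $\Gamma$
$$
\Phi_{\Gamma,u}\bigl((a_{s,n}e_{s,n}b_{s,n})\bigr)=\TV(M_\Gamma)\prod_{Q\in R_3(\Gamma)}y_Q .
$$
The number $y_Q$ involves only those $a_{s,n},b_{s,n}$ for which $2n$ is at most the number of vertices of $Q$.

{\upshape(iv)} $\Phi_{\Gamma,1}\bigl((e_{s,n})\bigr)$ is a positive multiple of $\TV(M_\Gamma)$.
\end{lemma}
\begin{proof}
Evaluate one of the functionals on words, one of which contains a run $1^m$.
Apart from a fixed number of blocks at each end, no nontrivial gate touches this run.
In each of the $2n$ spheres concerned, use Lemma~\ref{moves}(i) to merge the faces on either side of the untouched stretch into a single face reaching the cone point.
If necessary we first subdivide faces, which the same lemma allows, so that the two new faces meet the interface in the same path.
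This path has $k=\ell m-\text{const}$ edges.
By Lemma~\ref{moves}(ii) we may replace it by one edge, at the price of a factor $t_{n,k}(z)$, where $z$ is the common label of the $2n$ copies of that edge.
Nothing else depends on $m$, so the limit $e$ exists by \eqref{PF}.
A limit of the powers of an element is idempotent.
A ring without gates reduces to two faces, and gives $\tau(T(1)^m)=t_{n,\ell m}(\mathbf 1)$.
This proves (i).

The $2n$ copies of the new edge carry the total weight $d_z^n$.
The limit \eqref{PF} turns this into $d_z$, times a positive constant depending only on $(s,n)$.
In other words, each occurrence of $e$ produces an edge with the interior weight in \eqref{weights}. We call it a \emph{cut}.

Now let each argument be a product of words and copies of $e$.
Fill each sphere with a ball, and glue the balls along the triangles of the cones and along the merged faces at the cuts.
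Leave the rest of the band unglued.
We obtain a compact three-manifold $N$.
It is the complement in $M_\Gamma$ of an open regular neighbourhood of what remains of the one-skeleton after an interval is deleted for each cut.
For $\tau$ the same holds with $S^3$ and a circle in place of $M_\Gamma$ and its one-skeleton.

Apart from the cuts, every interior edge or vertex of $N$ belongs to exactly two balls.
All interior weights are therefore those of \eqref{weights}.
Up to a factor $D$ for each ball and the above constant for each cut, the value of the functional is
$$
\Bigl\langle\bigotimes_\Sigma K_\Sigma,\ \TV(N)\Bigr\rangle .
$$
Here $\Sigma$ runs over the components of $\partial N$.
The covector $K_\Sigma$ corrects the weights of the edges and vertices of $\Sigma$, applies the gates, and contracts the unglued faces.
It depends only on the corresponding pieces of the band, their gates and their pairing.
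By \eqref{cap}, a spherical component $\Sigma$ can be filled with a ball and replaced by the number
\begin{equation}
k_\Sigma=D^2\langle K_\Sigma,\TV(B_\Sigma)\rangle,
\label{local}
\end{equation}
which is independent of the rest of $N$.

A factor $eT(w)e$ produces a spherical component $\Sigma(w)$, made of $2n$ discs arranged like the segments of the peel of an orange.
After it is filled, the manifold and its remaining boundary data are independent of $w$.
For the empty word we have $k_{\Sigma(\emptyset)}\ne0$, since $\tau(ee)\ne0$.
Hence $eT(w)e=(k_{\Sigma(w)}/k_{\Sigma(\emptyset)})\,e$, which proves (ii).

For (iii), fix expansions of the $a_{s,n}$ and $b_{s,n}$ in words.
Every slot contains a cut.
Thus $\partial N$ has one component for each pair consisting of a node and a residue whose colours are those of the regions meeting at the node.
All these components are spheres, since $\Gamma$ is a gem, and filling them gives $M_\Gamma$.
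Each word enters exactly one factor \eqref{local}, so the sum over the expansions still factorizes.
We get $\TV(M_\Gamma)$ times factors attached to three-coloured residues, to two-coloured residues and to vertices of $\Gamma$.
For each pair of colours choose a third colour, and include the factor of a cycle in that of the three-coloured residue containing it.
Treat the vertices in the same way, using the colours $0,1,2$.
This gives (iii).

Finally, if there are no gates at all, we can merge each region into one face and each interface into one edge.
By \eqref{Phi} and \eqref{PF}, $\Phi_{\Gamma,1}((e_{s,n}))$ is then a positive multiple of the state sum for the triangulation of $M_\Gamma$.
This is (iv), the fixed-point case treated in \cite{DGP1}.
\end{proof}

Let $I=\{x\in\cA\mid\tau(x\cA)=0\}$, which is a two-sided ideal, and put $\bar\cA=\cA/I$.
If $x\in I$, then a lift $\tilde x\in W_{s,n}$ satisfies $\tau(\tilde x^k)=0$ for all $k\ge1$.
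These are power sums of the eigenvalues of $\tilde x$ with positive weights, so $\tilde x$ is nilpotent.
Thus $I$ consists of nilpotent elements.

The next lemma says that products of transfer elements never suffer large cancellations in $\bar\cA$.
We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants independent of the words involved.

\begin{lemma}\label{mult}
For any norm on $\bar\cA$ and all words $w,w'$ of length at least $m_0$, we have $\|T(w)\|>0$ and
$$
\|T(ww')\|\asymp\|T(w)\|\,\|T(w')\|.
$$
\end{lemma}
\begin{proof}
Put $G(w)=\tau(T(w))$. It is invariant under cyclic rotations of $w$, and positive for $|w|\ge m_0$.
By Lemma~\ref{cut}(ii) we can define $\phi(w)$ by $eT(w)e=\phi(w)e$.
We make two observations.

First, changing one letter of a word of length at least $m_0$ changes $G$ by a bounded factor.
Indeed, the depth is fixed, so the change multiplies $\Psi_w$ by a unitary supported on a bounded number of sites.
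That unitary is a sum of a bounded number of operators $V^\alpha\otimes V^\beta$ with $\|V^\alpha\|,\|V^\beta\|\le1$, and so is its inverse.
None of these operators increases the Schatten norm in \eqref{ring}.

Second, let $m\ge m_0$, enlarging $m_0$ if necessary.
The reduction at the start of the proof of Lemma~\ref{cut} gives $G(w1^m)=\sum_zG_z(w)\,t_{n,\ell m-\mathrm{const}}(z)$, with $G_z(w)$ independent of $m$.
We have $G_z(w)\ge0$, since it is the $2n$-th power of the Schatten norm of the summand $\psi_z$.
By \eqref{PF} it follows that
\begin{equation}
\nu^{-m}G(w1^m)\asymp\tau(T(w)e)=\phi(w)\tau(e),
\label{stretch}
\end{equation}
uniformly in $m\ge m_0$ and in all words $w$. In particular $\phi(w)>0$.

Now let $|w|\ge m_0$, and let $v$ be $w$ with its last $m_0$ letters deleted.
The two observations give
\begin{equation}
G(w)\asymp G(v1^{m_0})\asymp G(v1^{2m_0})\asymp G(w1^{m_0})\asymp\phi(w).
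\label{insert}
\end{equation}
By cyclic invariance, inserting $1^{m_0}$ at any position changes $G$ by a bounded factor.
For arbitrary words $w,w'$ and $m\ge m_0$ we therefore have, using \eqref{stretch} again,
$$
\phi(ww')\asymp G(ww'1^{m_0})\asymp G(w1^{m_0}w'1^{m_0})\asymp\nu^{-2m}G(w1^mw'1^m).
$$
As $m\to\infty$ the last term tends to $\tau(T(w)eT(w')e)=\phi(w)\phi(w')\tau(e)$.
Hence $\phi(ww')\asymp\phi(w)\phi(w')$.

Choose finitely many words $v_i$ such that the $T(v_i)$ span $\cA$.
Then $x\mapsto\max_i|\tau(xT(v_i))|$ is a norm on $\bar\cA$, and all norms are equivalent.
For $|w|\ge m_0$ we obtain $\|T(w)\|\asymp\max_iG(wv_i)\asymp\phi(w)$, and the lemma follows.
\end{proof}

Call an element of $\cA$ or of $\bar\cA$ \emph{regular} if it has a unique eigenvalue $\lambda$ of maximal modulus, $\lambda\neq0$, and the spectral idempotent $P$ of $\lambda$ is conjugate to $e$ by a unit.
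By Lemma~\ref{cut}(i), $T(1)$ is regular.
For a regular $x$ we have $xP=\lambda P$, since $P\cA P=\bC P$, and so
\begin{equation}
x^m=\lambda^m\bigl(P+O(\theta^m)\bigr)\qquad\text{for some }\theta<1.
\label{power}
\end{equation}
Regularity is an open condition.
Indeed, the Riesz idempotent of a small circle around $\lambda$ varies continuously, nearby idempotents are conjugate, and an idempotent conjugate to $e$ carries only one eigenvalue.

An element of $\cA$ is regular if and only if its image in $\bar\cA$ is.
This is because $I$ is nil: the spectra agree, units lift, and two idempotents $P,P'$ congruent modulo $I$ are conjugate by $PP'+(1-P)(1-P')\in1+I$.

We shall use the following facts from analytic perturbation theory \cite[Ch.~II, \S1]{Kato}, applied to the left regular representation.
Near a point $t_0$, the distinct eigenvalues $\lambda_j(t)$ of a holomorphic family of matrices and their spectral idempotents $P_j(t)$ are given for $t\neq t_0$ by convergent Puiseux series, with finitely many negative powers allowed in $P_j$.
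If $\lambda_j$ is unbranched, then $P_j$ is meromorphic at $t_0$.
If $\lambda_j$ is branched, then $\|P_j(t)\|\to\infty$ as $t\to t_0$; this is Butler's theorem \cite[Ch.~II, Theorem~1.9]{Kato}.

\begin{lemma}\label{nocrossing}
Let $u(t)$, $t\in\bR$, be a real-analytic path in $\cU$ with $u(0)=1$.
Then $T(u(t))$ is regular outside a closed discrete subset of $\bR$, and its leading eigenvalue extends to a real-analytic function on $\bR$.
\end{lemma}
\begin{proof}
We work in $\bar\cA$ with a submultiplicative norm.
Write $T_t=T(u(t))$, and let $r(t)$ be its spectral radius.
By Lemma~\ref{mult} there is $c>0$ such that
\begin{equation}
\|T_t^mT_{t'}^{m'}\|\ge c\,\|T_t^m\|\,\|T_{t'}^{m'}\|>0\qquad(t,t'\in\bR,\ \ m,m'\ge m_0).
\label{lower}
\end{equation}
Iteration gives $\|T_t^{km}\|\ge c^{k-1}\|T_t^m\|^k$.
Taking $k$-th roots, we find that $r(t)>0$ and
$$
r(t)^m\le\|T_t^m\|\le c^{-1}r(t)^m\qquad(m\ge m_0).
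$$
Call an eigenvalue $\lambda$ of $T_t$ peripheral if $|\lambda|=r(t)$.
It has no nontrivial Jordan block, and its spectral idempotent is the Ces\`aro limit of $(T_t/\lambda)^m$.
That idempotent thus has norm at most $c^{-1}$.
The sum $\Pi(t)$ of the peripheral idempotents is the limit of $(T_t/r(t))^m$ along a sequence of $m$ for which all the phases $(\lambda/r(t))^m$ tend to $1$.
So \eqref{lower} gives
\begin{equation}
\|\Pi(t)\|\le c^{-1},\qquad\|\Pi(t')\,\Pi(t)\|\ge c\qquad(t,t'\in\bR).
\label{overlap}
\end{equation}

Fix $t_0\in\bR$.
Let $J$ be the set of branches which are peripheral along some real sequence $t\to t_0$, $t\ne t_0$.
For $j\in J$ the idempotent $P_j$ is bounded along that sequence.
By Butler's theorem, $\lambda_j$ and $P_j$ are then holomorphic at $t_0$.
On a small punctured interval around $t_0$, all peripheral eigenvalues come from $J$, and any two of the real-analytic functions $|\lambda_j|^2$, $j\in J$, are either identical or nowhere equal.
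The set of peripheral branches is therefore constant on each side of $t_0$.

Suppose that $T_t$ is regular at some point of this punctured interval, say on the left, with leading branch $\lambda_1$.
No other branch in $J$ has modulus identical to $|\lambda_1|$.
On the right, therefore, either $\lambda_1$ is the only peripheral branch or it is not peripheral at all.
In the second case $P_1(t)\Pi(t)=0$ for $t>t_0$.
For $t'<t_0<t$ we would then have
$$
\Pi(t')\,\Pi(t)=\bigl(P_1(t')-P_1(t)\bigr)\Pi(t)\longrightarrow0\qquad(t,t'\to t_0),
$$
contradicting \eqref{overlap}.
So $\lambda_1$ is the only peripheral branch on both sides.
Its idempotent is continuous across $t_0$, and hence stays conjugate to $e$.

We have shown that every $t_0$ has a punctured neighbourhood in which either all points or no points are regular.
The first alternative holds at $t_0=0$, so it holds everywhere by connectedness.
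The argument also continues the leading eigenvalue analytically across each $t_0$.
\end{proof}

With these lemmas in hand we turn to the theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $Q$ have colours $\alpha,\beta,\gamma$ and $2r$ vertices.
Let $Q^+$ be obtained by adding an edge of the fourth colour $\delta$ parallel to each edge of colour $\gamma$.
Its three-coloured residues are two copies of $Q$ and some cycles with alternate edges doubled, so it is a gem.
It has a Heegaard surface made of one square in each tetrahedron, whose vertices correspond to the cycles of colours $\alpha\beta$, $\beta\gamma$, $\gamma\delta$, $\delta\alpha$.
The Euler characteristic of this surface is $2r-4r+(|R_2(Q)|+r)$.
This equals the Euler characteristic $2r-3r+|R_2(Q)|=2$ of the sphere encoded by $Q$.
Hence $M_{Q^+}=S^3$.

Write $\lambda_{s,n}(u)$ and $P_{s,n}(u)\in\cA_{s,n}$ for the leading eigenvalue and its idempotent when $T_{s,n}(u)$ is regular.
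Define $\cU_Q$ to be the set of $u$ such that $T_{s,n}(u)$ is regular for all $s$ and all $n\le r$, and
\begin{equation}
\Phi_{Q^+,u}\bigl((P_{s,n}(u))\bigr)\ne0 .
\label{nonzero}
\end{equation}
This set is open, and it contains $1$ by Lemma~\ref{cut}(iv).

Let $u(t)$ be a real-analytic path with $u(0)=1$.
By Lemma~\ref{nocrossing}, the regularity conditions fail only on a discrete set, and each $\lambda_{s,n}(u(t))$ is an unbranched eigenvalue along all of $\bR$.
Its spectral idempotent in $\cA_{s,n}$ is therefore meromorphic near $\bR$.
The left side of \eqref{nonzero} is then meromorphic in $t$ and nonzero at $t=0$, so its zeros are discrete.
This proves the assertion about paths.

Apply it to the paths $\exp(t\xi)$, with $\xi$ in the Lie algebra of $\cU$.
The closed set $\exp^{-1}(\cU\setminus\cU_Q)$ meets every line through the origin in a countable set, so it has measure zero.
The exponential map is smooth and surjective, and hence $\cU\setminus\cU_Q$ has measure zero.

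For an $\alpha\beta$-coloured cycle $C$ of length $2n$, let $\Lambda_C(u)$ be the product of the spectral radii of $T_{s,n}(u)$ over the sides $s$ between $\alpha$ and $\beta$.
These radii are positive, since $T_{s,n}(u)$ is not nilpotent by Lemma~\ref{mult}.
When $T_{s,n}(u)$ is regular, \eqref{power} and $\tau(P)=\tau(e)$ give
\begin{equation}
\tau\bigl(T_{s,n}(u)^m\bigr)=\lambda_{s,n}(u)^m\bigl(D^{2n-2}+O(\theta^m)\bigr).
\label{cylinder}
\end{equation}
The left side is positive for all large $m$, so $\lambda_{s,n}(u)$ is positive and equals the spectral radius.

For every regular $T_{s,n}(u)$ choose a unit $g_{s,n}$ with $P_{s,n}(u)=g_{s,n}e_{s,n}g_{s,n}^{-1}$, independently of any graph.
Lemma~\ref{cut}(iii), with $a=g$ and $b=g^{-1}$, defines numbers $y_Q(u)$ for $u\in\cU_Q$.
They are nonzero, because $y_Q(u)$ is a factor of the left side of \eqref{nonzero}.

Now let $\Gamma$ and $u$ be as in the theorem.
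Every cycle in $R_2(\Gamma)$ lies in some $Q\in R_3(\Gamma)$, so all the transfer elements in \eqref{Phi} are regular.
Substituting \eqref{power} into \eqref{Phi} and applying Lemma~\ref{cut}(iii), we obtain
$$
\cZ(\Gamma;\psi_L(u))=\prod_{C\in R_2(\Gamma)}\Lambda_C(u)^{L-L_0}\cdot\Bigl(\TV(M_\Gamma)\prod_{Q\in R_3(\Gamma)}y_Q(u)+O(e^{-\kappa L})\Bigr).
$$
Include the factors $\Lambda_C(u)^{-L_0}$ in the $y_Q(u)$, as in the proof of Lemma~\ref{cut}(iii), and call the result $z_Q(u)$.
Since these numbers are nonzero, this is the asserted formula.
\end{proof}

Inequalities such as that of Lemma~\ref{mult} are known as almost multiplicativity.
Their relation to the dominance of one eigendirection was studied for invertible real $2\times2$ matrices by B\'ar\'any, K\"aenm\"aki and Morris \cite{BKM}.
We have not used their results.
Note that Lemma~\ref{nocrossing} allows another eigenvalue to touch the leading one in modulus at isolated times. It only forbids a crossing.

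\section{Relation to topological signals and spurious entanglement entropy}
\label{sec:background}

The factors $\Lambda_C$ and $z_Q$ depend on the microscopic state.
To measure a topological invariant one therefore forms products of multi-invariants in which they cancel.
Such products are called signals in \cite{DGP1,DGP2}.
The topological signal conjecture of \cite{DGP2} says that they converge to the corresponding products of partition functions.

\begin{corollary}\label{signal}
Let $\Gamma_1,\dots,\Gamma_k$ be gems and $m_1,\dots,m_k$ integers such that $\sum_im_iR_3(\Gamma_i)=0$ as a formal sum of residues.
Suppose that $\TV(M_{\Gamma_i})\ne0$ whenever $m_i<0$.
For every $u$ in an open subset of $\cU$ of full measure, there is $\kappa>0$ such that
$$
\prod_i\cZ(\Gamma_i;\psi_L(u))^{m_i}=\prod_i\TV(M_{\Gamma_i})^{m_i}+O(e^{-\kappa L}).
$$
\end{corollary}
\begin{proof}
The list $R_3(\Gamma)$ determines $R_2(\Gamma)$ additively.
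So all the factors $\Lambda_C$ and $z_Q$ in Theorem~\ref{main} cancel.
\end{proof}

The first signals beyond the entropy were the lens space invariants of \cite{SSB}, which measure the sums $\sum_ad_a^2\theta_a^r$ over the anyons $a$, with $\theta_a$ the topological spin.
Signals for $|\TV(M)|^2$ with $M$ arbitrary were constructed in \cite{DGP1}, and the phase was treated for a class of manifolds in \cite{Sheffer}.
In \cite{DGP2} a null-bordism of $M$ is used to construct signals which determine the complex number $\TV(M)$ itself.
Those constructions are combinatorial, and their validity away from the fixed point was an assumption.
Corollary~\ref{signal} shows that they compute the Turaev-Viro invariants for almost every periodic circuit.

The R\'enyi entropies are a special case.
For a set $X$ of regions and an integer $n\ge2$, put $S_n(X)=(1-n)^{-1}\log\tr\rho_X^n$, where $\rho_X$ is the reduced density matrix of $\psi_L(u)$.

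\begin{corollary}\label{renyi}
For each integer $n\ge2$ and every $u$ in an open subset of $\cU$ of full measure, the Kitaev-Preskill combination
$$
S_n(1)+S_n(2)+S_n(3)-S_n(12)-S_n(13)-S_n(23)+S_n(123)
$$
converges exponentially fast to $-\log D^2$ as $L\to\infty$.
\end{corollary}
\begin{proof}
For $X\subset\{1,2,3\}$ we have $\tr\rho_X^n=\cZ(\Gamma_X;\psi_L(u))$, where $\Gamma_X$ joins the $i$-th black vertex to the $(i+1)$-st white vertex in the colours of $X$, and to the $i$-th white vertex in the other colours, for $i\in\bZ/n\bZ$.
The manifold is $S^3$ if $X\ne\emptyset$, and $n$ copies of $S^3$ if $X=\emptyset$.

The residues cancel in $\sum_X(-1)^{|X|+1}\Gamma_X$.
For those omitting a colour $\alpha\ne0$, pair each $X$ not containing $\alpha$ with $X\cup\{\alpha\}$.
For those omitting the colour $0$, pair $X$ with $\{1,2,3\}\setminus X$.
Corollary~\ref{signal} gives the limit $\TV(S^3)^{1-n}$ for the signal, and $\cZ(\Gamma_\emptyset;\psi_L(u))=1$.
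\end{proof}

Here $D^2$ is the total quantum dimension of the anyons, so this is the value predicted in \cite{KP,LW2}.
That the R\'enyi entropies of the fixed-point states have this constant term was shown in \cite{FHHW}.
The stability of the purity, averaged over random shallow circuits, was studied in \cite{OLZH}.
Our statement concerns an individual circuit, whose gates are repeated periodically over an arbitrarily large area.

Zou and Haah \cite{ZH}, developing an example of Bravyi, traced spurious contributions on a cylinder to a degeneracy of the leading eigenvalue of the replica transfer matrix.
They regarded the nondegenerate case, in which their replica correlation length is finite, as the generic one.
This does not follow from a count of parameters.
Replica transfer matrices form a very special family, and their symmetries can force degeneracies which persist for all choices of gates.
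One has to exclude the possibility that such an eigenvalue becomes dominant on an open set far from the identity, and this is what Lemma~\ref{nocrossing} does.
Equations \eqref{ring} and \eqref{cylinder} then give the expected constant term on a cylinder with trivial flux.
The cluster state examples of \cite{ZH,WDC} show that exceptional circuits do exist.

We end by stating the scope of the result.
The conjectures of \cite{DGP1,DGP2} are formulated for general gapped Hamiltonians in every dimension, and \cite{DGP2} excludes spurious terms by taking the shapes of the regions to be generic.
We have instead fixed arbitrary polygons with rational slopes and taken the state to be generic, as in \cite{ZH,SSB}.
We do not claim that a generic shape removes the spurious terms of an exceptional circuit.
Our states are ground states of gapped local Hamiltonians, namely the conjugates of the Levin-Wen Hamiltonian, but their correlations have finite range.
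Theorem~\ref{main} does not cover chiral phases, adiabatic evolutions with tails of infinite range, or higher dimensions.

\end{document}
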